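\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Smooth pull-back of quasi-log structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14E15.}
\keywords{quasi-log structures, simple normal crossing pairs, Chow's lemma}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cO}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's theorem that quasi-log structures
pull back along smooth quasi-projective morphisms.
It uses no vanishing or torsion-free theorem, and it works for
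every smooth morphism.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Our aim is a short proof of the following theorem, whose detailed form
is Theorem \ref{main}.

\begin{thm}[Smooth pull-back]\label{thm-intro}
Let $h:X'\to X$ be a smooth morphism. Every quasi-log structure on
$[X,\omega]$ induces a quasi-log structure on
$[X',h^*\omega\otimes\omega_{X'/X}]$.
\end{thm}

For quasi-projective $h$, this is the main theorem of
\cite{fujino-pull}, where it is left open whether that hypothesis can
be dropped. A quasi-log structure is given by a morphism $Y\to X$ from
a simple normal crossing divisor on a smooth variety. The whole
difficulty is that $Y\times_XX'$ comes with no smooth ambient space.
We remove it by proving:

\begin{thm}[Theorem \ref{thm-any}]\label{thm-intro2}
An arbitrary simple normal crossing pair, not necessarily embedded or
quasi-projective, may be used to define a quasi-log structure.
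\end{thm}

The proof in \cite{fujino-pull} modifies the pair both before and
after the base change. Before it, the ambient space is made
quasi-projective (\cite[Proposition 4.1 and Theorem 4.3]{fujino-pull}).
This may add components to $Y$, and they are controlled by the Hodge
theoretic torsion-free theorem \cite[Theorem 6.3 (i)]{fujino-fund}.
After it, a sequence of blow-ups and another resolution produce a new
ambient space while preserving the generic points of all strata
(\cite[Lemmas 4.4--4.6 and 4.8]{fujino-pull}). The first modification
is there because Chow's lemma cannot preserve all these points
(\cite[Proposition 4.10]{fujino-pull}).

We observe that only the points of codimension at most one have to be
preserved, and that Chow's lemma can always preserve those. So we take
the base change first and modify the result once, birationally.
No component is added, and Serre's $S_2$ condition is all that is needed
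to compare the direct images. Apart from textbook facts, the proof
uses resolution of singularities, once. No result of
\cite{fujino-pull} is used.

Several ingredients come from earlier work. For quasi-projective pairs,
Theorem \ref{thm-intro2} is \cite[Theorem 4.9]{fujino-pull}. The ideas
of cutting out an ambient space by general hypersurfaces and of arguing
in codimension one are taken from Fujino's treatment of quasi-projective
semi-log canonical pairs (\cite[Theorem 1.2]{fujino-slc}; see also
\cite[Proposition 10.59]{kollar}). The form of Chow's lemma that we need,
Lemma \ref{lem-chow}, also follows from \cite[Tag 09NN]{stacks} and
\cite[Premi\`ere partie, 5.7.14]{rg}. We prove it directly, by adapting
the classical graph construction.

All schemes are separated and of finite type over $\mathbb C$.
As in \cite{fujino-pull}, varieties are reduced but may be reducible or
disconnected. Dimensions and divisors are considered on each
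connected component separately.

\section{Preliminaries}\label{sec2}

\begin{notation}[Divisors]\label{not-div}
For an $\mathbb R$-divisor $B=\sum b_kB_k$ with distinct prime divisors
$B_k$ and $b_k\neq0$, we write $B^{=b}=\sum_{b_k=b}B_k$,
$B^{<1}=\sum_{b_k<1}b_kB_k$, $B^{>1}=\sum_{b_k>1}b_kB_k$, and
$$
A(B)=\lceil-(B^{<1})\rceil-\lfloor B^{>1}\rfloor=B^{=1}-\lfloor B\rfloor.
$$
The sheaf of a Cartier divisor is always regarded as a sheaf of rational
functions. The symbol $\sim_{\mathbb R}$ stands for equality in
$\Pic\otimes\mathbb R$.
\end{notation}

\begin{notation}[Discrepancies]\label{not-disc}
Let $\Theta$ be an $\mathbb R$-divisor with simple normal crossing
support on a smooth irreducible variety $V$. We write $a(E,V,\Theta)$
for the discrepancy of a prime divisor $E$ over $V$. An
\emph{lc center} of $(V,\Theta)$ is a subvariety, not contained in
$\Supp\Theta^{>1}$, which is the center of some $E$ with
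$a(E,V,\Theta)=-1$. We use two standard facts
(\cite[Corollary 2.31]{km}, \cite[Corollary 2.11]{kollar}).
\begin{itemize}
\item[(a)] If the center of $E$ is not contained in $\Supp\Theta^{>1}$,
then $a(E,V,\Theta)\geq-1$.
\item[(b)] The lc centers are the irreducible components of the
intersections of one or more components of $\Theta^{=1}$.
\end{itemize}
\end{notation}

\begin{defn}[Simple normal crossing pairs]\label{def-snc}
On a smooth variety $M$, take a reduced divisor $Y$ and an
$\mathbb R$-divisor $D$, without common components, such that
$Y\cup\Supp D$ has simple normal crossings. Then $(Y,D|_Y)$ is a
\emph{globally embedded simple normal crossing pair} with
\emph{ambient space} $M$. A \emph{simple normal crossing pair} $(Y,B_Y)$
is a pair which has this form Zariski locally.

The irreducible components $Y_i$ of such a $Y$ are smooth, and
$$
(K_Y+B_Y)|_{Y_i}=K_{Y_i}+\Theta_{Y_i},\qquad\text{where}\quad
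\Theta_{Y_i}=B_Y|_{Y_i}+\sum_{j\neq i}Y_j\cap Y_i.
$$
The \emph{strata} of $(Y,B_Y)$ are the $Y_i$ and the lc centers of the
pairs $(Y_i,\Theta_{Y_i})$.
\end{defn}

The local description shows that the divisors $B_Y^{=b}$ and $A(B_Y)$
are Cartier and that $Y$ is Gorenstein. In particular $Y$ is $S_2$, so a
rational section of a line bundle on $Y$ is regular as soon as it is
regular at the points of codimension one.

\begin{notation}[Nodes]\label{not-node}
A \emph{node} of $Y$ is a generic point of $\Sing Y$. We write
$\Sigma_Y$ for the finite set formed by the nodes and the generic points
of $Y$. It is disjoint from $\Supp B_Y$. A node $s$ lies on exactly two
components $Y_i$ and $Y_j$, and
$$
\cO_{Y,s}=\{(v_i,v_j)\in\cO_{Y_i,s}\times\cO_{Y_j,s}\mid v_i(s)=v_j(s)\}.
$$
\end{notation}

We use resolution of singularities in the following form.

\begin{thm}[Hironaka, Szab\'o]\label{thm-res}
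Let $W^0$ be a smooth dense open subset of a quasi-projective variety
$W$, and let $U$ be a simple normal crossing divisor on $W^0$.
Let finitely many ideal sheaves on $W$ be given, all trivial on $W^0$.
Then there is a projective morphism $\mu:M\to W$ from a smooth variety,
an isomorphism over $W^0$, such that the given ideals become invertible
on $M$, the set $G=M\setminus\mu^{-1}(W^0)$ is a divisor, and
$\overline{\mu^{-1}(U)}\cup G$ has simple normal crossings.
\end{thm}

Indeed, one blows up the given ideals and the ideal of $W\setminus W^0$,
resolves the singularities (\cite{hironaka}), and takes a log resolution
of the resulting divisor which is an isomorphism over its simple normal
crossing locus (\cite{szabo}; see \cite[3.5 Resolution lemma]{fujino-what}).

\section{Pull-back by smooth morphisms}\label{sec3}

Quasi-log schemes were introduced by Ambro \cite{ambro}. We follow
\cite[Definition 3.2]{fujino-pull}.

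\begin{defn}[Quasi-log schemes]\label{def-qlog}
Let $\omega$ be an $\mathbb R$-Cartier divisor or an $\mathbb R$-line
bundle on a scheme $X$. A \emph{quasi-log structure} on $[X,\omega]$
consists of a closed subscheme $X_{-\infty}$, the \emph{non-qlc locus},
and a finite set $\{C\}$ of irreducible closed subvarieties, the
\emph{qlc strata}, which admit a \emph{quasi-log resolution}. This means
a proper morphism $f:(Y,B_Y)\to X$ from a globally embedded simple normal
crossing pair such that:
\begin{itemize}
\item[(1)] $K_Y+B_Y\sim_{\mathbb R}f^*\omega$;
\item[(2)] pull-back of functions maps the ideal sheaf
$\mathcal I_{X_{-\infty}}$ isomorphically onto $f_*\cO_Y(A(B_Y))$;
\item[(3)] the $C$ are exactly those images of strata of $(Y,B_Y)$ which
do not lie in $X_{-\infty}$.
\end{itemize}
\end{defn}

Here is the full statement of Theorem \ref{thm-intro}.

\begin{thm}[Main theorem]\label{main}
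Let $[X,\omega]$ be a quasi-log scheme, let $h:X'\to X$ be a smooth
morphism, and put $\omega'=h^*\omega\otimes\omega_{X'/X}$, where
$\omega_{X'/X}=\det\Omega^1_{X'/X}$. Then $[X',\omega']$ has a quasi-log
structure with the following data.
\begin{itemize}
\item[(i)] \emph{(Non-qlc locus).} $X'_{-\infty}=h^{-1}(X_{-\infty})$,
that is, $\mathcal I_{X'_{-\infty}}=h^*\mathcal I_{X_{-\infty}}$.
\item[(ii)] \emph{(Quasi-log resolution).} If $(Y,B_Y)\to X$ is a
quasi-log resolution of $[X,\omega]$, then $[X',\omega']$ has one of the
form $(Z,B_Z)\to Y\times_XX'\to X'$, where the first morphism is
projective and birational.
\item[(iii)] \emph{(Qlc strata).} The qlc strata of $[X',\omega']$ are
the irreducible components of the $h^{-1}(C)$, where $C$ runs over the
qlc strata of $[X,\omega]$.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{fujino-pull} the non-qlc locus is required to differ from the
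whole scheme. The formula in (i), which is also part of
\cite[Theorem 3.5]{fujino-pull}, shows that $X'_{-\infty}\neq X'$ unless
$h$ factors through $X_{-\infty}$. That degenerate case is tacitly
excluded there, and it makes no difference to our proof.
\end{rem}

\section{On crepant modifications}\label{sec4}

\begin{defn}\label{def-crep}
A proper morphism $\sigma:(Z,B_Z)\to(Y,B_Y)$ of simple normal crossing
pairs is a \emph{crepant modification} if it is an isomorphism over an
open set $U$ with $\Sigma_Y\subset U$ and
$\Sigma_Z\subset\sigma^{-1}(U)$, and if
$$
K_Z+B_Z=\sigma^*(K_Y+B_Y).
$$
Here $K_Y$ and $K_Z$ are the Cartier divisors of one and the same
rational section of $\omega_U$.
\end{defn}

A crepant modification may blow up the deeper strata of $Y$, because
the boundary keeps track of them.

\begin{ex}
Let $Y=(xyz=0)\subset\mathbb A^3$. Blow up the origin, and let $E$ be the
exceptional divisor and $Z$ the strict transform of $Y$. Then
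$(Z,E|_Z)\to(Y,0)$ is a crepant modification. Although $Z$ has no triple
point, the origin is still the image of a stratum.
\end{ex}

\begin{lem}\label{lem-compare}
Let $\sigma:(Z,B_Z)\to(Y,B_Y)$ be a crepant modification.
\begin{itemize}
\item[(i)] $\sigma_*\cO_Z(A(B_Z))=\cO_Y(A(B_Y))$ as sheaves of rational
functions.
\item[(ii)] The strata of $(Y,B_Y)$ are exactly those images of strata
of $(Z,B_Z)$ which do not lie in $\Supp B_Y^{>1}$.
\end{itemize}
\end{lem}

\begin{proof}
The components of $Z$ and $Y$ correspond to each other through proper
birational morphisms $\sigma_i:Z_i\to Y_i$, and
$K_{Z_i}+\Theta_{Z_i}=\sigma_i^*(K_{Y_i}+\Theta_{Y_i})$. Thus
$(Z_i,\Theta_{Z_i})$ and $(Y_i,\Theta_{Y_i})$ have the same
discrepancies. Moreover,
$\sigma(\Supp B_Z^{>1})\subset\Supp B_Y^{>1}$ by Notation
\ref{not-disc} (a). Now (ii) follows from the definition of lc centers.

For (i), put $A=A(B_Y)$. The morphism $\sigma$ is an isomorphism over a
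neighborhood of every codimension one point of $Y$. For a node this is
assumed, and over a smooth point it holds because $\sigma$ is proper and
birational. On these neighborhoods $B_Z=B_Y$. As $Y$ is $S_2$, we get
$\sigma_*\cO_Z(A(B_Z))\subset\cO_Y(A)$.

The opposite inclusion holds if the Cartier divisor $A(B_Z)-\sigma^*A$
is effective. This can be checked in codimension one, and both terms are
trivial at the nodes of $Z$. So let $P\subset Z_i$ be a prime divisor not
contained in $\Sing Z$, and put
$$
b=\mult_PB_Z\in\mathbb R,\qquad m=\mult_P\sigma^*A\in\mathbb Z.
$$
The coefficients of $\Theta_{Y_i}+A|_{Y_i}$ are at most $1$, and they are
less than $1$ along the components of $A|_{Y_i}$. Hence, for all real $t$
close to $1$, the coefficients of $\Theta_{Y_i}+tA|_{Y_i}$ are at most
$1$, and Notation \ref{not-disc} (a) gives
$$
b+tm=-a(P,Y_i,\Theta_{Y_i}+tA|_{Y_i})\leq1.
$$
If $m=0$, then $b\leq1$, so $\mult_PA(B_Z)\geq0=m$. If $m\neq0$, then
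$b+m<1$, so $\mult_PA(B_Z)\geq-\lfloor b\rfloor\geq m$.
\end{proof}

The next lemma is Chow's lemma with the nodes preserved.

\begin{lem}\label{lem-chow}
Let $(Y,B_Y)$ be a simple normal crossing pair. There are a projective
morphism $\pi:\Gamma\to Y$ from a quasi-projective variety and an open
set $U\supset\Sigma_Y$ of $Y$ such that $\pi^{-1}(U)$ is dense in
$\Gamma$ and maps isomorphically onto $U$.
\end{lem}

\begin{proof}
We first show that a rational function $u$ on one component $Y_i$
extends to a morphism from a neighborhood of $\Sigma_Y$ in $Y$ to
$\mathbb P^1$. For general $c\in\mathbb C$, the function $v_i=1/(u-c)$ is
regular at the nodes lying on $Y_i$. Let $j\neq i$. Since $Y_j$ is smooth
and separated, the nodes lying on it define distinct discrete valuations
of $\mathbb C(Y_j)$. By the approximation theorem, an element of a field
can be chosen with prescribed residues at finitely many distinct discrete
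valuations (see \cite[Theorem 12.2]{matsumura}). So there is
$v_j\in\mathbb C(Y_j)$, regular at each node $s\in Y_j$, with
$v_j(s)=v_i(s)$ if $s\in Y_i$ and $v_j(s)=0$ otherwise. By Notation
\ref{not-node}, these functions form a rational function $v$ on $Y$ which
is regular near $\Sigma_Y$. Then $c+1/v$ is the required extension.

Cover each $Y_i$ by finitely many nonempty affine open sets, and choose
finitely many generators of the coordinate ring of each of them.
Extending all these functions $u_1,\dots,u_r$, we obtain a morphism
$U\to(\mathbb P^1)^r$ on an open set $U\supset\Sigma_Y$. Let
$\Gamma\subset Y\times(\mathbb P^1)^r$ be the closure of its graph and let
$\pi$ be the first projection. It remains to see that $\Gamma$ is
quasi-projective.

Let $\Gamma_i$ be the component of $\Gamma$ dominating $Y_i$, and let
$V\subset Y_i$ be one of the chosen affine sets. If $u_k$ is one of the
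generators chosen for $V$, then the $k$-th coordinate of $(\mathbb P^1)^r$
equals $u_k\circ\pi$ on $\Gamma_i\cap\pi^{-1}(V)$, because it does so on
a dense open subset. Hence the second projection is injective on
$\Gamma_i\cap\pi^{-1}(V)$. These finitely many sets cover $\Gamma$, so
$\Gamma\to(\mathbb P^1)^r$ is quasi-finite. By Zariski's main theorem
(\cite[8.12.6]{ega}), it is an open immersion followed by a finite
morphism. Therefore $\Gamma$ is quasi-projective.
\end{proof}

\begin{lem}\label{lem-embed}
Every simple normal crossing pair $(Y,B_Y)$ has a projective crepant
modification $\sigma:(Z,B_Z)\to(Y,B_Y)$ such that $(Z,B_Z)$ is globally
embedded with a quasi-projective ambient space.
\end{lem}

\begin{proof}
We may assume that $Y$ is connected, hence of pure dimension $n$. Take
$\pi:\Gamma\to Y$ and $U$ from Lemma \ref{lem-chow}, remove $\Supp B_Y$
from $U$, and identify $U$ with $\pi^{-1}(U)$.

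\smallskip\noindent
\textbf{Step 1} (An ambient space for $U$).
Embed $\Gamma$ as a closed subvariety of an open set
$V\subset\mathbb P^N$ with $N>n$. For each $s\in\Sigma_Y$ pick a closed
point $p_s\in U\cap\overline{\{s\}}$, and choose an affine chart
$\mathbb A^N$ containing all the $p_s$. The tangent space of $\Gamma$ at
$p_s$ has dimension at most $n+1$. Hence $N-n-1$ general linear
combinations of generators of the ideal of $\Gamma\cap\mathbb A^N$ have
independent differentials at every $p_s$. In their common zero scheme in
$V\cap\mathbb A^N$, choose an open neighborhood $W^0$ of the $p_s$ which
is smooth of pure dimension $n+1$ and misses $\Gamma\setminus U$. Replace
$U$ by its open subset $\Gamma\cap W^0$, which still contains $\Sigma_Y$.

Any $k$ components of $U$ meet, scheme-theoretically, in a smooth variety
of dimension $n+1-k$ or not at all. So $U$ is a simple normal crossing
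divisor on $W^0$. A line bundle on a quasi-projective variety is trivial
near any finite set. After shrinking $W^0$ and $U=\Gamma\cap W^0$ around
the $p_s$, we can therefore choose a generator $\theta$ of
$\omega_{W^0}(U)$. Let $W$ be the closure of $W^0$ in $V$. It contains
$\Gamma$, which is the closure of $U$.

\smallskip\noindent
\textbf{Step 2} (Resolution).
The residue of $\theta$ generates $\omega_U$, and we use it to define
$K_Y$. Then $K_Y+B_Y=\sum r_kD_k$, where $r_k\in\mathbb R$ and the $D_k$
are Cartier divisors with supports disjoint from $U$. The ideal sheaves
$$
\mathfrak a_k=\cO_Y\cap\cO_Y(-D_k),\qquad
\mathfrak b_k=\cO_Y\cap\cO_Y(D_k)
$$
are trivial on $U$ and satisfy
$\mathfrak a_k=\mathfrak b_k\cdot\cO_Y(-D_k)$. The preimages of
$\mathfrak a_k\cO_\Gamma$ and $\mathfrak b_k\cO_\Gamma$ under
$\cO_W\to\cO_\Gamma$ are ideals on $W$ which are trivial on $W^0$. Apply
Theorem \ref{thm-res} to them. We obtain $\mu:M\to W$, and our ideals
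become $\cO_M(-P_k)$ and $\cO_M(-Q_k)$ for divisors $P_k$ and $Q_k$
supported on $G=M\setminus\mu^{-1}(W^0)$.

Let $Z$ be the closure of $\mu^{-1}(U)$. It is mapped into $\Gamma$, so
we have a projective morphism $\sigma=\pi\circ\mu|_Z:Z\to Y$. It is an
isomorphism over $U$, and $\sigma^{-1}(U)=Z\setminus G$ contains
$\Sigma_Z$ because $Z\cup G$ has simple normal crossings. Since
$\mathfrak a_k\cO_Z=\cO_Z(-P_k|_Z)$ and
$\mathfrak b_k\cO_Z=\cO_Z(-Q_k|_Z)$, we have
$$
\sigma^*D_k=(P_k-Q_k)|_Z.
$$
Let $R$ be the divisor of $\theta$ as a rational section of
$\omega_M(Z)$. It is supported on $G$. By adjunction, the residue of
$\theta$ has divisor $K_Z=R|_Z$ on $Z$. Put
$$
D=\sum r_k(P_k-Q_k)-R,\qquad B_Z=D|_Z.
$$
Then $K_Z+B_Z=\sigma^*(K_Y+B_Y)$. As $\Supp D\subset G$, the pair
$(Z,B_Z)$ is globally embedded in $M$.
\end{proof}

We can now prove Theorem \ref{thm-intro2}.

\begin{thm}\label{thm-any}
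Let $f:(Y,B_Y)\to X$ be a proper morphism from any simple normal
crossing pair, and suppose that $(1)$--$(3)$ of Definition
\ref{def-qlog} hold for some $\omega$, $X_{-\infty}$, and $\{C\}$. If
$\sigma$ is as in Lemma \ref{lem-embed}, then $f\circ\sigma$ is a
quasi-log resolution for the same data.
\end{thm}

\begin{proof}
Condition (1) holds because $\sigma$ is crepant, and (2) holds by Lemma
\ref{lem-compare} (i). By (2) for $f$, the function $1$ is a section of
$\cO_Y(A(B_Y))$ over $X\setminus X_{-\infty}$. Hence
$f(\Supp B_Y^{>1})\subset X_{-\infty}$, and (3) follows from Lemma
\ref{lem-compare} (ii).
\end{proof}

Only the base change remains.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:(Y,B_Y)\to X$ be a quasi-log resolution. Put $Y'=Y\times_XX'$,
with projections $h':Y'\to Y$ and $f':Y'\to X'$, and put
$B_{Y'}=h'^*B_Y$.

Since $h'$ is smooth, $Y'$ is locally cut out in $Y\times\mathbb A^N$ by
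polynomials whose differentials along $\mathbb A^N$ are independent.
Lifting their coefficients to the ambient space $M$ of $Y$, we see that,
locally on $Y'$, the morphism $h'$ is the base change of a smooth
morphism to $M$. Hence $(Y',B_{Y'})$ is a simple normal crossing pair and
$A(B_{Y'})=h'^*A(B_Y)$. By Notation \ref{not-disc} (b), its strata are
the irreducible components of the $h'^{-1}(T)$, where $T$ is a stratum
of $(Y,B_Y)$. By Theorem \ref{thm-any}, it suffices to check (1)--(3) for
the proper morphism $f'$ and the data in (i) and (iii).

Since $\omega_{Y'}\simeq h'^*\omega_Y\otimes f'^*\omega_{X'/X}$, we have
$K_{Y'}+B_{Y'}\sim_{\mathbb R}f'^*\omega'$. This is (1). Flat base
change gives isomorphisms
$$
\mathcal I_{X'_{-\infty}}=h^*\mathcal I_{X_{-\infty}}
\overset{\simeq}{\longrightarrow}h^*f_*\cO_Y(A(B_Y))
\overset{\simeq}{\longrightarrow}f'_*\cO_{Y'}(A(B_{Y'})),
$$
whose composite is pull-back of functions by $f'$. This is (2).

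For (3), let $T$ be a stratum of $(Y,B_Y)$ and let $C=f(T)$. The morphism
$$
h'^{-1}(T)=T\times_Ch^{-1}(C)\longrightarrow h^{-1}(C)
$$
is proper and surjective. It is flat on a dense open set, because
$T\to C$ is so and $h'$ is open. Therefore the images of the irreducible
components of $h'^{-1}(T)$ are exactly the irreducible components of
$h^{-1}(C)$. Each of the latter dominates $C$, as $h$ is flat. So it lies
in $X'_{-\infty}$ if and only if $C$ lies in $X_{-\infty}$. This gives
(3) and completes the proof.
\end{proof}

\end{document}
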